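\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb{N}}

\title{On the Ubiquity of Disconnected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmesin found a finite graph whose disjoint union with a ray is not ubiquitous with respect to minors. We characterise all finite graphs with this property: each arises from a form of his construction. Every other finite graph can be added to any connected countable ubiquitous graph without destroying ubiquity. We also show that trees of all cardinalities are ubiquitous, while forests need not be.
\end{abstract}

\noindent{\bf Introduction.}
Call a graph $H$ \emph{ubiquitous} if a graph that has $n$ disjoint $H$-minors for each $n$ must have infinitely many disjoint $H$-minors. Finite graphs have this property, and so does the ray \cite{halin}. Andreae conjectured it for all locally finite graphs \cite{A02} and verified it for classes of connected graphs with finite blocks \cite{A13}. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen proved it for connected locally finite graphs of finite tree-width \cite{ubi3} and for connected minors of the half-grid \cite{ubi2}. Carmesin \cite{C} then showed that disjoint unions can fail. His example consists of a ray and, as a second component, a $K_5$ and a $K_{3,3}$ sharing one vertex.

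Which finite graphs can take the place of this second component? And are there infinite graphs that tolerate fewer finite companions than the ray does? Theorem~\ref{main} answers the first question by a criterion on finite graphs, and the second in the negative. It assumes nothing about the structure of the infinite component or of the host graph. At the end we settle the problem, raised in \cite{ubi2}, whether uncountable trees are ubiquitous.

We do not decide Andreae's conjecture for connected graphs, which is still open \cite{HH}. Lemma~\ref{host} below is Carmesin's argument with arbitrary gadgets, and the work lies in its converse. There, the auxiliary graphs $D_t$ and the use of clique minors to exclude branching are in the spirit of the ray graphs of \cite{ubi2,ubi3}.

\medskip
\noindent{\bf The construction.}
Let $\N=\{1,2,\dots\}$. The \emph{grid} is the usual graph on $\N\times\N$, with columns $\{t\}\times\N$ and rows $\N\times\{t\}$. A \emph{gadget} is a finite graph $A$ with a sequence $a_1,\dots,a_s$ of distinct \emph{terminals}. Let $B$ be a second gadget, with terminals $b_1,\dots,b_s$. We form three graphs.
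\begin{itemize}
\item $A*B$ is the disjoint union $A\sqcup B$ with the edges $a_ib_i$ added.
\item $\Gamma(A)$ consists of the grid and disjoint copies $A^1,A^2,\dots$ of $A$, where the $i$-th terminal of $A^n$ is joined to $(1,(n-1)s+i)$.
\item $\Gamma(A,B)$ consists of $\Gamma(A)$ and disjoint copies $B^1,B^2,\dots$ of $B$, where the $i$-th terminal of $B^n$ is joined to $((n-1)s+i,1)$.
\end{itemize}
A finite connected graph is \emph{two-sided} if, for some gadgets $A$ and $B$, it is a minor of $A*B$ but of neither $\Gamma(A)$ nor $\Gamma(B)$. Otherwise it is \emph{one-sided}. Carmesin's finite component is two-sided, with $A=K_5$, $B=K_{3,3}$ and $s=1$. Planar graphs are minors of the grid, so they are one-sided. A component of a finite graph is \emph{maximal} if it is not a proper minor of another component.

\begin{thm}\label{main}
The following are equivalent for a finite graph $F$.
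\begin{enumerate}
\item[(1)] The disjoint union of $F$ and a ray is ubiquitous.
\item[(2)] $F\sqcup P$ is ubiquitous for every countable ubiquitous graph $P$ with finitely many components.
\item[(3)] All maximal components of $F$ are one-sided.
\end{enumerate}
\end{thm}

A \emph{model} of $H$ consists of disjoint trees, one for each vertex of $H$, and a \emph{connecting edge} between the corresponding trees for each edge of $H$. For finite $H$ we only use finite models in which all leaves of these trees are ends of connecting edges.

\begin{lem}\label{host}
If a maximal component of $F$ is two-sided and $P$ is an infinite connected minor of the grid, then $F\sqcup P$ is not ubiquitous.
\end{lem}

\begin{proof}
Let $I$ be the component, let $A,B$ witness that it is two-sided, and put $\Gamma=\Gamma(A,B)$. Let $G$ be the disjoint union of $\Gamma$ and infinitely many copies of every component of $F$ not isomorphic to $I$. By maximality, all models of $I$ in $G$ lie in $\Gamma$.

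The L-shaped paths from $(1,j)$ through $(j,j)$ to $(j,1)$ give infinitely many disjoint $(A*B)$-minors, and hence infinitely many disjoint models of $I$. If we delete finitely many of these models, a translate of the grid remains. Cutting it into wedges and applying Halin's grid theorem \cite{halin} gives any number of disjoint models of $P$. So $G$ has $n$ disjoint $(F\sqcup P)$-minors for each $n$.

Suppose it has infinitely many. Every model of $P$ lies in the locally finite graph $\Gamma$, so it contains a ray. Thus there are $|A|+|B|+1$ disjoint rays in $\Gamma$ that avoid infinitely many disjoint models of $I$. We may assume that these rays start in a square $\{1,\dots,t\}^2$.

Take one of the models that avoids this square. It meets a copy of $A$ and a copy of $B$. So it contains a path $\pi$ in the grid that starts in the first column, ends in the first row, and otherwise avoids both. In the grid, $\pi$ cuts off a finite part containing the square. The only gadgets that can have neighbours on both sides of $\pi$ are the copy of $A$ and the copy of $B$ attached at its ends. Hence each of our rays meets one of these two copies, which is impossible.
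\end{proof}

\medskip
\noindent{\bf Models that meet many rays.}
In this part and the next, $I$ is a fixed finite connected graph, and `model' means model of $I$. A graph is \emph{rich} if it has infinitely many disjoint models. Equivalently, no finite set of vertices meets all its models. Lemma~\ref{one} and Corollary~\ref{many} are trivial for $I=K_1$, so in this part we assume that $I$ has an edge.

Put $c=4|E(I)|$. For a model $J$, let $K(J)$ consist of the ends of the connecting edges and the vertices of degree at least three. Then $|K(J)|\le c$, all degrees in $J$ are at most $c$, and $J-K(J)$ is a disjoint union of at most $c$ paths. Replacing these paths by other disjoint paths that have the same ends and avoid $K(J)$ gives a model again.

We use the vital linkage theorem of Robertson and Seymour \cite{RS}. It says that a graph has tree-width bounded in terms of $c$ if its vertices are covered by at most $c$ disjoint paths and no other system of disjoint paths joins the same pairs of ends.

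\begin{lem}\label{clean}
There is $\lambda$, depending only on $I$, such that for each $m$ there is $N$ with the following property. Suppose that a graph has a model, and has $N$ disjoint rays each of which meets every model. Then there are $m$ of these rays, say $R_1,\dots,R_m$, a model $J$, and disjoint paths $P_1,\dots,P_r$ in $J-K(J)$, with $1\le r\le\lambda$, such that the following hold.
\begin{enumerate}
\item[(i)] The interior of each $P_j$ contains disjoint subpaths $P_j^1,\dots,P_j^m$, in this order. The ray $R_t$ meets each of $P_1^t,\dots,P_r^t$, and meets $J$ nowhere else.
\item[(ii)] List the indices $j$ of the paths $P_j$ on which the successive vertices of $R_t\cap J$ lie, with $0$ in front and $\infty$ at the end. Let $D_t$ be the graph on $\{0,1,\dots,r,\infty\}$ that joins distinct consecutive entries. Then $D_1=\dots=D_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a model $J$ with as few edges as possible outside the $N$ rays. Put $K=K(J)$ and $L=J-K$. Let $S_i$ be the shortest subpath of the $i$-th ray that contains all its vertices in $J$, and let $U=J\cup S_1\cup\dots\cup S_N$.

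\emph{Step 1: $U$ has bounded tree-width.}
Consider the subpaths of the rays that have both ends in $L$ and no inner vertex or edge in $J$. For each of them, add to $L$ an edge joining its ends. Then contract all edges of $L$ that lie on the rays. In the resulting graph $U'$, the paths of $L$ become a spanning system of disjoint paths. Any other system joining the same pairs would omit one of its edges, and would lift to a model with fewer edges outside the rays. So the vital linkage theorem applies to $U'$.

Each contracted path has further edges only at its two ends. Thus $U-K$ arises from $U'$ by splitting vertices in two, subdividing edges, and adding pendant or isolated paths. Hence $U$ has a tree-decomposition, with a finite tree $T$, whose bags have size at most some $k$ depending only on $I$.

\emph{Step 2: nested separators.}
Discard the at most $c$ paths $S_i$ that meet $K$. For the others, let $T_i$ be the subtree of nodes whose bags meet $S_i$. No node lies in more than $k$ of the $T_i$, so at least $(N-c)/k$ of them are pairwise disjoint. We keep only these. Deleting a bag from $J$ leaves at most $kc$ components, and every $S_i$ meets $J$. So for each node $x$, at most $kc$ components of $T-x$ contain some $T_i$.

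Root $T$, and let $n(x)$ count the $T_i$ that lie entirely at or below $x$. If $n(x)\ge2$, then $x$ has a child $y$ with $n(y)\ge(n(x)-1)/(kc)$. Following such children gives a path on which $n$ drops as often as we like, provided that $N$ is large. At each drop, say from $x$ to $y$, pick a subtree counted by $n(x)$ but not by $n(y)$. It either contains $x$ or lies below another child of $x$.

Keep $M$ picks of the same kind. Rename them $T_1,\dots,T_M$ in order, with corresponding nodes $x_1,\dots,x_M$. For $t<M$, the edge above $x_{t+1}$ separates $T_1,\dots,T_t$ from $T_{t+1},\dots,T_M$. Its adhesion set $Y_t$ has size at most $k$, avoids $S_1,\dots,S_M$, and separates the first $t$ of them from the rest.

\emph{Step 3: finding the paths.}
Run through the paths of $L$ one after another. Write down the letter $t$ at every vertex of $S_t$, for $1\le t\le M$, and write $0$ before and after each path. For $1\le t<M$, the resulting word has at most $\lambda:=k+2c$ pairs of consecutive letters of which exactly one exceeds $t$. Indeed, each such pair involves a $0$ or has a vertex of $Y_t$ of its own between its two letters.

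A \emph{passage} across an interval $Q\subseteq\{1,\dots,M-1\}$ is a factor of the word whose first and last letters lie on opposite sides of $Q$ and whose other letters lie in $Q$. The number $p(Q)$ of passages is at most $\lambda$. If $Q'\subseteq Q$, then every passage across $Q$ contains one across $Q'$, so $p(Q')\ge p(Q)$. Given $h$, we can therefore find, for large $M$, an interval $Q$ split into consecutive intervals $Q_0,\dots,Q_{2h}$ with $p(Q_i)=p(Q)$ for all $i$. Each passage across $Q$ then contains exactly one passage across each $Q_i$, and there are no others.

Choose one letter from each of $Q_1,Q_3,\dots,Q_{2h-1}$. Every occurrence of a chosen letter lies in a passage across $Q$, for otherwise there would be an extra passage across $Q_0$ or $Q_{2h}$. Within a passage across $Q$ the chosen letters occur monotonically, for otherwise there would be an extra passage across some $Q_{2i}$.

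The inner letters of the passages across $Q$ span disjoint subpaths of $L$, which we orient in the increasing direction. If $h$ is large, then $m+2$ chosen letters occur in the same passages and define the same graph in (ii). Let $P_1,\dots,P_r$ be the subpaths spanned by these passages, and drop the least and the greatest of the $m+2$ letters.
\end{proof}

\begin{lem}\label{one}
Let $I$ be one-sided, and let $G$ be a rich graph with infinitely many given disjoint rays. Then $G-R$ is rich for one of these rays $R$.
\end{lem}

\begin{proof}
There are only finitely many gadgets $A$ with at most $c+2\lambda$ vertices. Choose $q$ such that, whenever $I$ is a minor of $\Gamma(A)$ for one of them, it has a model there that uses no grid vertex beyond column $q$. Let $m>\max(q,|I|,2\lambda)$, and let $N$ be as in Lemma~\ref{clean}.

Suppose the lemma fails. After deleting finitely many vertices and passing to tails, we have a rich graph with $N$ disjoint rays such that
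\begin{equation}\tag{$*$}
\text{every model meets each of these rays.}
\end{equation}
Apply Lemma~\ref{clean} repeatedly, each time deleting the previous models and long initial segments of the rays. This gives disjoint models $J_1,J_2,\dots$ such that each ray meets them in this order, with at least one further vertex between its parts in consecutive models.

Write $P_{n,j}$ for the paths in $J_n$, running from $a_{n,j}$ to $b_{n,j}$. Let $J_n^\circ$ be $J_n$ without the interiors of these paths. Suppress all its vertices other than those of $K(J_n)$ and the $a_{n,j}$ and $b_{n,j}$. This leaves a graph on at most $c+2\lambda$ vertices. Passing to a subsequence, we may assume that the following do not depend on $n$:
\begin{itemize}
\item the rays $R_1,\dots,R_m$ and their order;
\item the number $r$ and the graph $D=D_t$;
\item the suppressed graph $J^*$ with its labelled vertices $a_j$ and $b_j$.
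\end{itemize}
Adding the edges $a_jb_j$ to $J^*$ gives a graph with an $I$-minor.

\emph{Case 1: some $j\in\{1,\dots,r\}$ does not separate $0$ from $\infty$ in $D$.}
For $t<m$, take the union of $R_t$ and all $P_{n,i}^t$ with $i\ne j$, and delete all paths $P_{n,j}$. The parts of $R_t$ between consecutive models lie in a single component $C_t$ of this graph. As $D$ is connected, $C_t$ has a neighbour on $P_{n,j}^t$ for every $n$. So $C_1,\dots,C_{m-1}$ and suitable initial segments of the paths $P_{n,j}$ form a $K_{m-1,\aleph_0}$-minor that avoids $R_m$. It contains a model of $I$, contrary to $(*)$.

\smallskip
If Case 1 does not apply, then $D$ is a path from $0$ to $\infty$, and we may assume that it is $0,1,\dots,r,\infty$. The paths
\[
P_{1,1},\dots,P_{1,r},P_{2,1},\dots,P_{2,r},\dots
\]
are then the rows of a minor isomorphic to the first $m$ columns of the grid. Its branch sets are the $P_{n,j}^t$, and its vertical connections are segments of the rays. The ray $R_t$ meets only column $t$ of this minor. The graphs $J_n^\circ$ avoid $R_1,\dots,R_m$, and they are attached to columns $1$ and $m$ through the vertices $a_{n,j}$ and $b_{n,j}$.

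\emph{Case 2: no component of $J^*$ contains both some $a_x$ and some $b_y$.}
Then $J^*=A\sqcup B$, where $A$ has terminals $a_1,\dots,a_r$ and $B$ has terminals $b_1,\dots,b_r$. Since $I$ is a minor of $A*B$ and is one-sided, it is a minor of $\Gamma(A)$ or of $\Gamma(B)$. In the first case the choice of $q$ gives a model that avoids $R_m$. In the second case, counting the columns from the other side, it gives a model that avoids $R_1$. Both contradict $(*)$.

\emph{Case 3: some component of $J^*$ contains $a_x$ and $b_y$.}
We keep $J_1^\circ$ and replace each path $P_{1,j}$ as follows. Put $n=r+2-j$. From $a_{1,j}$, follow its row to column $r+1-j$, go up this column to the row $P_{n,x}$, and follow that row back to $a_{n,x}$. Continue through $J_n^\circ$ to $b_{n,y}$. Then follow the row $P_{n,y}$ to column $m-r+j$, go down to the row $P_{1,j}$, and follow it to $b_{1,j}$.

On each side these $r$ routes are nested, so they are disjoint. They use only the first $r$ and the last $r$ columns. As $m>2r$, we obtain a model that avoids $R_{r+1}$, contrary to $(*)$.
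\end{proof}

\begin{cor}\label{many}
In the setting of Lemma~\ref{one}, one can delete infinitely many of the given rays so that the remaining graph is rich.
\end{cor}

\begin{proof}
Alternate between deleting a ray provided by Lemma~\ref{one} and choosing a model in the current graph, disjoint from the earlier ones. After choosing a model, remove from the list the finitely many rays that meet it.
\end{proof}

\medskip
\noindent{\bf From rays to connected subgraphs.}
We now replace the rays in Corollary~\ref{many} by arbitrary connected subgraphs. Call an infinite family of disjoint connected subgraphs \emph{entangled} if, for every finite subfamily and every finite vertex set $Z$, any two members of the subfamily are joined by a path whose inner vertices avoid $Z$ and all members of the subfamily. A graph with an entangled family has a $K_{\aleph_0}$-minor. To see this, repeatedly choose a member that avoids the paths used so far, and join it to all members chosen before.

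\begin{lem}\label{connected}
Let $I$ be one-sided, and let $G$ be a rich graph without a $K_{\aleph_0}$-minor. Let $X_1,X_2,\dots$ be disjoint connected subgraphs of $G$. Then one can delete infinitely many of the $X_k$ so that the remaining graph is rich.
\end{lem}

\begin{proof}
Suppose not. We first construct infinite sets $\N=\Lambda_0\supseteq\Lambda_1\supseteq\dots$, graphs $G=G_0\supseteq G_1\supseteq\dots$, and rays $R_k^r\subseteq X_k\cap G_{r-1}$ for $k\in\Lambda_r$, such that for every $r\ge1$:
\begin{enumerate}
\item[(a)] the rays $R_k^r$ with $k\in\Lambda_r$ all lie in one end of $G_{r-1}$;
\item[(b)] $G_r=G_{r-1}-\bigcup_{k\in\Lambda_r}R_k^r$ is rich.
\end{enumerate}

Let $\mathcal J$ be an infinite family of disjoint models in $G_{r-1}$. Suppose that for every infinite subfamily there were infinitely many $k\in\Lambda_{r-1}$ such that $X_k$ misses infinitely many of its members. Then choosing subgraphs $X_k$ and models alternately, as in Corollary~\ref{many}, would prove the lemma. So, after shrinking $\mathcal J$ and omitting finitely many $k$, every $X_k$ with $k\in\Lambda_{r-1}$ meets all but finitely many members of $\mathcal J$.

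Consider these $k$ in turn. Call $k$ \emph{special} if $X_k$ contains a subgraph $H_k$ such that:
\begin{itemize}
\item $H_k$ is a single vertex or one of the earlier rays $R_k^s$ with $s<r$;
\item $H_k$ sends infinitely many paths in $X_k$ to distinct members of $\mathcal J$, and these paths are disjoint outside $H_k$.
\end{itemize}
If $k$ is not special, the star--comb lemma \cite[Lemma 8.2.2]{D} gives a comb in $X_k$ whose teeth lie in distinct members of $\mathcal J$. This comb has only finitely many vertices on the earlier rays, as otherwise $k$ would be special. Remove an initial part so that the comb lies in $G_{r-1}$, and let $R_k^r$ be its spine. In both cases, shrink $\mathcal J$ to the members that are reached before going on to the next $k$. A diagonal subfamily of $\mathcal J$ then has all but finitely many of its members reached from each $k$.

If infinitely many $k$ were special, the members of this subfamily would show that the $H_k$ are entangled. So infinitely many $k$ are not special, and the same members show that their rays $R_k^r$ lie in one end of $G_{r-1}$. Corollary~\ref{many}, applied in $G_{r-1}$, now gives $\Lambda_r$.

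Fix a non-principal ultrafilter on $\N$ that contains all $\Lambda_r$, and say `most $k$' for a set in it. A tail of some $R_k^r$ with $k\in\Lambda_r$ is an \emph{$r$-ray}.

\smallskip
\emph{Claim. Let $\mathcal S$ be a finite set of disjoint rays, each a $t$-ray for some $t>r$. Then one end of $G'=G_{r-1}-\bigcup\mathcal S$ contains $R_k^r$ for most $k$.}

\smallskip
Otherwise infinitely many $R_k^r$ lie in distinct ends of $G'$. By (a), each such ray $R$ has some $S(R)\in\mathcal S$ with the following property: for every finite $Z$, the component of $G'-Z$ that contains a tail of $R$ has a neighbour in $S(R)-Z$. Infinitely many $R$ have the same ray $S=S(R)$.

These rays are entangled. Indeed, given finitely many of them and a finite set $Z$, enlarge $Z$ so that it meets each of them and $S$ in an initial segment and separates their tails in $G'$. Any two can then be joined through their own components and $S-Z$. This contradiction proves the claim.

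\smallskip
We call the end in the claim the \emph{main end} of $G'$. Whether an $r$-ray lies in it does not change if we replace rays of $\mathcal S$ by tails.

To finish, we construct a $K_{\aleph_0}$-minor. At stage $n$ we have disjoint finite connected sets $B_1,\dots,B_n$ that are pairwise adjacent. For each $r\le n$ we also have an $r$-ray $S_r$ such that:
\begin{itemize}
\item $S_r$ starts in $B_r$ and otherwise avoids $B_1,\dots,B_n$;
\item $S_r$ lies in the main end of $G_{r-1}-\bigcup_{t>r}S_t$.
\end{itemize}

Choose any $(n+1)$-ray $S'_{n+1}$. For $r=n,\dots,1$, choose an $r$-ray $S_r'$ that lies in the main ends of both $G_{r-1}-\bigcup_{t>r}S_t$ and $G_{r-1}-\bigcup_{t>r}S'_t$. Now, for $r=1,\dots,n$ in turn, extend $B_r$ along $S_r$ and along a path in $G_{r-1}-\bigcup_{t>r}S_t$ to $S_r'$. Choose this path so far out that it avoids the current sets $B_i$ and reaches $S_r'$ beyond them. Replace $S_r$ by the tail of $S_r'$ that starts at its last vertex in $B_r$. Later extensions do not touch this tail, because $G_r$ contains no vertex of an $r$-ray. Finally, let $S_{n+1}$ be a tail of $S_{n+1}'$ that avoids all the sets $B_i$, and let $B_{n+1}$ consist of its first vertex.

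It remains to make $B_{n+1}$ adjacent to each $B_r$ with $r\le n$. Choose $k\in\Lambda_{n+1}$ such that $X_k$ avoids all the current $B_i$ and $S_i$, and such that $R_k^r$ lies in the main end of $G_{r-1}-\bigcup_{t>r}S_t$. Most $k$ qualify. Far out, there is a path from $S_r$ to $R_k^r$ in that graph, and by (a) there is a path from $S_{n+1}$ to $R_k^{n+1}$ in $G_n$. Together with $X_k$, these contain an $S_r$--$S_{n+1}$ path that avoids all the $B_i$ and all the other $S_i$. Extend $B_r$ and $B_{n+1}$ along their rays and this path until they are adjacent, and shorten the two rays accordingly.

In the limit, the sets $B_r$ form a $K_{\aleph_0}$-minor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The ray is ubiquitous, so (2) implies (1). By Lemma~\ref{host}, (1) implies (3).

Assume (3), and let $G$ have $n$ disjoint $(F\sqcup P)$-minors for each $n$. A $K_{\aleph_0}$-minor contains infinitely many disjoint copies of every countable graph, so we may assume that $G$ has none. As $P$ is ubiquitous, $G$ has an infinite family $\mathcal P$ of disjoint models of $P$.

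Let $I$ be a maximal component of $F$. Then $G$ is rich with respect to $I$. Apply Lemma~\ref{connected} to the parts of the members of $\mathcal P$ that model one fixed component of $P$. Shrink $\mathcal P$ accordingly, delete these parts, and repeat with the next component of $P$. In the end $\mathcal P$ is still infinite and $G-\bigcup\mathcal P$ is rich with respect to $I$. Shrinking $\mathcal P$ further preserves this, so we can achieve it for all maximal components at once.

Every component of $F$ is a minor of a maximal one, and their models are finite. Hence we can greedily choose infinitely many disjoint models of $F$ in $G-\bigcup\mathcal P$.
\end{proof}

\begin{cor}
Let $F$ be a finite graph.
\begin{enumerate}
\item[(i)] If $F$ is planar, then $F\sqcup P$ is ubiquitous for every connected countable ubiquitous graph $P$.
\item[(ii)] If $P$ is an infinite connected minor of the grid, for instance a countably infinite tree, then $F\sqcup P$ is ubiquitous if and only if all maximal components of $F$ are one-sided.
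\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate from Theorem~\ref{main}. In (ii), $P$ is ubiquitous by \cite[Theorem 1.4]{ubi2}, so Theorem~\ref{main} and Lemma~\ref{host} apply.
\end{proof}

\medskip
\noindent{\bf Trees and forests.}
With uncountable gadgets, even a tree can need both sides of the grid. So connectedness matters for acyclic graphs too. The positive half of the next statement is a short deduction from two known theorems about trees of arbitrary cardinality:
\begin{itemize}
\item Trees are well-quasi-ordered by the topological minor relation \cite{NW}.
\item A graph that contains $n$ disjoint subdivisions of a given tree for each $n$ contains infinitely many \cite{ubi1}.
\end{itemize}

\begin{prop}
Every tree is ubiquitous. There is a forest with two components and $\aleph_1$ vertices that is not ubiquitous.
\end{prop}

\begin{proof}
Let $G$ have $n$ disjoint models of a tree $T$ for each $n$. Models of $T$ are trees. By well-quasi-ordering, there are finitely many of them, $T_1,\dots,T_\ell$, such that every model of $T$ in $G$ contains a subdivision of some $T_i$. For one index $i$, therefore, $G$ has $n$ disjoint subdivisions of $T_i$ for each $n$. So it has infinitely many, and each of them has $T$ as a minor.

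For the second statement, let $A$ consist of a terminal joined to one leaf of each of $\aleph_1$ disjoint claws. Let $B$ consist of a terminal joined to one end of each of $\aleph_1$ disjoint four-vertex paths. Define the tree $T=A*B$ and the graphs $\Gamma(A)$, $\Gamma(B)$ and $\Gamma(A,B)$ as before.

Deleting countably many vertices from $\Gamma(A)$ leaves only claws, and deleting countably many from $\Gamma(B)$ leaves only paths. Since $T$ contains uncountably many disjoint four-vertex paths and uncountably many disjoint claws, it is a minor of neither graph. Thus every model of $T$ in $\Gamma(A,B)$ contains a path in the grid from the first column to the first row.

Every ray of $\Gamma(A,B)$ has a tail in the grid, so it meets all but finitely many members of any disjoint family of such paths. Hence no ray avoids infinitely many disjoint models of $T$. On the other hand, any finite number of the models formed with L-shaped paths leaves room for infinitely many disjoint rays. So the disjoint union of $T$ and a ray is not ubiquitous.
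\end{proof}

\end{document}
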